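\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,parskip}
\usepackage[top=2cm,bottom=3cm,right=2cm,left=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\hit}{\mathsf h}
\newcommand{\ent}{\mathfrak h}
\newcommand{\cut}{\operatorname{cut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Condensation destroys cutoff:\\ random walk on the Bianconi--Barab\'asi network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

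\begin{abstract}
\noindent
In the network of Bianconi and Barab\'asi every new vertex receives a bounded random fitness and sends $m\geq2$ edges to older vertices, chosen proportionally to fitness times degree. The network has a Bose--Einstein phase transition. We show that this transition changes the way a lazy random walk, started at a typical vertex, reaches equilibrium. In the fit-get-rich phase the walk has cutoff at a multiple of $\log n$, where $n$ is the number of vertices. In the condensation phase, for fitness distributions with regularly varying tail, it mixes in a bounded number of steps. At the critical point the answer depends on the tail index $\alpha$. There is cutoff at order $\log n$ if $\alpha>2$, and at order $\log n/\log\log n$ for a quadratic tail. If $1<\alpha<2$ the mixing time is $(\log n)^{\alpha-1+o(1)}$, there is no cutoff, and we find the limit profile, which depends only on $\alpha$. The main tool is a resampling argument showing that Green's function is multiplicative along the path of the walk until it falls to the stationary level.
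\end{abstract}

\tableofcontents

\section{Background and motivation}

What does a condensate do to the network that carries it? We answer this question for a basic global quantity, the time a random walk needs to forget where it started.

The network has two parameters, an integer $m\geq 2$ and a probability measure $\mu$ on $(0,1]$ with essential supremum one. The vertices $1,2,\ldots$ have independent fitnesses $F_1,F_2,\ldots$ with law $\mu$. The graph $G_1$ is a single vertex. We obtain $G_w$ from $G_{w-1}$ by adding the vertex $w$ and then, one after the other, $m$ edges with \emph{tail} $w$. The \emph{head} of each of these edges is the vertex $v<w$ with probability proportional to
\[
F_v\,\big(m+\text{current indegree of }v\big).
\]
Orientations serve only for bookkeeping. For $n\geq2$ the multigraph $G_n$ is connected and has no loops. Its degrees $d_v$ are at least $m$ and add up to $N=2m(n-1)$.

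The phases of the model are determined by $I=\int\frac{f}{1-f}\,\mu(df)\in(0,\infty]$.
\begin{itemize}
\item If $I>1$ we are in the \emph{fit-get-rich phase}. We define $\theta\in(1,2]$ by $\int\frac f{\theta-f}\,\mu(df)=1$ and put $\omega=0$.
\item If $I=1$ we are at the \emph{critical point}. We put $\theta=1$ and $\omega=0$.
\item If $I<1$ we are in the \emph{condensation phase}. We put $\theta=1$ and $\omega=1-I$.
\end{itemize}
In the last case a fraction $\omega$ of the edges ends in vertices whose fitness tends to one. This was predicted by Bianconi and Barab\'asi~\cite{BB} and proved, for various versions of the model, by Borgs et al.~\cite{BCDR} and by Dereich and Ortgiese~\cite{DO}. The picture proposed in~\cite{BB} is that of a single winner holding a positive fraction of all edges. Dereich, Mailler and M\"orters~\cite{DMM} refuted it for the tree, $m=1$, under a regular variation assumption: the largest degree is $o(n)$ in probability. The analysis of the largest degree was taken further by Mailler, M\"orters and Senkevich~\cite{MMS}.

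These results concern degrees and fitnesses. Having removed the winner, they leave open whether the condensate has any of the global effects that a winner would have. We show that it does. For the random walk a condensed network behaves like a star, and the critical point separates this behaviour from that of a locally tree-like expander.

Two examples show the range of the model.

{\bf Example 1:} \emph{Constant fitness.}

For $\mu=\delta_1$ we get the Barab\'asi--Albert graph. Mihail, Papadimitriou and Saberi~\cite{MPS} proved that it is an expander, so that the walk mixes in time $O(\log n)$. Sly and Yang~\cite{SY} recently proved \emph{cutoff}, an abrupt transition from unmixed to mixed, for the simple random walk on preferential attachment graphs without fitness. This is the closest earlier result on the walk, and we do not claim the case of constant fitness as new. Cutoff was known before for random regular graphs~\cite{LS}, for Erd\H os--R\'enyi graphs and the configuration model~\cite{BLPS}, and for bounded degree graphs with an added random matching~\cite{HSS}. In all these cases the mixing time has order $\log n$.

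{\bf Example 2:} \emph{Beta distributed fitness.}

Let $\mu$ have density proportional to $f^{a-1}(1-f)^{\alpha-1}$ with $a>0$ and $\alpha>1$. Then $I=a/(\alpha-1)$, and our results give the complete phase diagram.
\begin{center}
\begin{tabular}{lll}
parameters & order of the mixing time & cutoff\\ \hline
$a>\alpha-1$ & $\log n$ & yes\\
$a=\alpha-1$, $\alpha>2$ & $\log n$ & yes\\
$a=\alpha-1$, $\alpha=2$ & $\log n/\log\log n$ & yes\\
$a=\alpha-1$, $\alpha<2$ & $(\log n)^{\alpha-1}$ & no\\
$a<\alpha-1$ & $1$ & no
\end{tabular}
\end{center}

\section{Statement of the results}

The \emph{lazy random walk} on $G_n$ stays put with probability $\frac12$ and otherwise crosses a uniformly chosen incident edge. We denote by
\begin{itemize}
\item $P$ its transition matrix and $\pi(v)=d_v/N$ its stationary law,
\item $D_n(x,k)=\|P^k(x,\cdot)-\pi\|_{\rm TV}$ the distance from equilibrium after $k$ steps from $x$,
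\item $V_n$ a uniformly chosen vertex.
\end{itemize}
We say that there is \emph{cutoff at time $t_n$} if $D_n(V_n,\lfloor st_n\rfloor)$ converges in probability to one for every $s<1$ and to zero for every $s>1$.

When $\omega=0$ our constants are expressed through a random tree $\cT$, the local limit of $G_n$. Each of its vertices has an \emph{age} $a$, a fitness $F$ and a \emph{strength} $\xi$. For the root these are independent, with $a$ exponential of rate $\theta$, $F\sim\mu$ and $\xi\sim\text{Gamma}(m,1)$. A vertex with marks $(a,F,\xi)$ has two kinds of children.
\begin{itemize}
\item It has $m$ older children, or $m-1$ if its parent is older than itself. Each has age $a+r$ and fitness $f$, where $(r,f)$ has law $fe^{-(\theta-f)r}\,dr\,\mu(df)$, and an independent $\text{Gamma}(m+1,1)$ strength.
\item The ages of its younger children form a Poisson process on $(0,a)$ with intensity $\xi Fe^{F(a-x)}\,dx$. They have independent fitnesses with law $\mu$ and independent $\text{Gamma}(m,1)$ strengths.
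\end{itemize}
Delete the edge from the root to its first older child. Let $\cT^-$ be the component of the root and $\cT^+$ the other one, and let $c^\pm$ be the effective conductance in $\cT^\pm$ between the endpoint of the deleted edge and infinity. By following older children we find binary trees in both components, so $c^\pm\geq\frac12$. Put
\[
\ent=\frac14\,E\Big[\frac{\log(1+c^-)+\log(1+c^+)}{1+1/c^-+1/c^+}\Big],\qquad \kappa=E\Big[\frac{c^-}{1+c^-}\Big].
\]

\begin{thm}[Cutoff in the fit-get-rich phase]\label{th:cutoff}
Suppose that $I>1$, or that $I=1$ and $\int(1-f)^{-2}\mu(df)<\infty$. Then $\ent\in(0,\infty)$ and there is cutoff at time $t_n=\ent^{-1}\log n$.
\end{thm}

For the other regimes we use the assumption of~\cite{DMM}: there are $\alpha>1$ and a function $\ell$, slowly varying at zero, such that
\begin{equation}\label{RV}\tag{RV}
\mu(1-\eps,1]=\eps^\alpha\ell(\eps).
\end{equation}
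The critical point with $\alpha>2$ is covered by Theorem~\ref{th:cutoff}. For $1<\alpha<2$ let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$ and define
\[
\Phi_\alpha(s)=\operatorname{Prob}\Big(\sum_{i=1}^\infty\frac1{1+(\Gamma_i/s)^{1/(\alpha-1)}}\leq1\Big),\qquad s>0 .
\]
The series has the law of $\cL_s$, where $\cL$ is the driftless subordinator whose L\'evy measure $\nu$ on $(0,1)$ is given by $\nu(x,1)=((1-x)/x)^{\alpha-1}$. As $\nu$ is infinite, $\cL_s$ has no atoms. The function $\Phi_\alpha$ takes values in $(0,1)$ and decreases continuously from one to zero.

\begin{thm}[Breakdown of cutoff at the critical point]\label{th:crit}
Suppose that $I=1$ and that \eqref{RV} holds.
\begin{itemize}
\item[(a)] If $\alpha=2$ and $\ell(\eps)\to\ell_0\in(0,\infty)$, there is cutoff at time
\[t_n=\frac2{\kappa\ell_0}\,\frac{\log n}{\log\log n}.\]
\item[(b)] If $1<\alpha<2$ then, for every $s>0$,
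\[
D_n(V_n,\lfloor st_n\rfloor)\longrightarrow\Phi_\alpha(s)\quad\text{in probability, where}\quad
t_n=\frac{4(\alpha-1)}{\kappa\,\Gamma(\alpha+1)}\,\frac{(\log n)^{\alpha-1}}{\ell(1/\log n)}.
\]
\end{itemize}
\end{thm}

\begin{thm}[A condensate mixes the walk in bounded time]\label{th:cond}
Suppose that $I<1$ and that \eqref{RV} holds. Then
\[\lim_{k\to\infty}\limsup_{n\to\infty}E\big[D_n(V_n,k)\big]=0.\]
\end{thm}

\begin{remark}
Theorem~\ref{th:cond} says that in a graph of bounded average degree the walk from a typical vertex reaches equilibrium in a number of steps that does not grow with $n$. Its proof does not need a vertex of linear degree. The vertices of the condensate have so many common neighbours that together they act as one state at which the walk regenerates.
\end{remark}

\begin{remark}
We show in Proposition~\ref{prop:gap} that the relaxation time is bounded for every $\mu$. In Theorem~\ref{th:crit}(b) the mixing time is therefore much larger than the relaxation time, and yet there is no cutoff. The classical chains with this feature were built for the purpose and concern the worst starting point, see~\cite[Chapter~18]{LP}. Here it arises, for typical starting points, in a standard network model.
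\end{remark}

The following heuristic explains all three theorems. Each time the walk leaves a vertex of degree $d$ for good, the number of places where it could be is multiplied by roughly $d$. It should be mixed once the product of these factors exceeds $n$. What matters is thus the law of $\log d$ at the head of a typical edge. In the fit-get-rich phase this law has finite mean, and the law of large numbers produces cutoff. At the critical point its tail has index $\alpha-1$, so for $\alpha<2$ the sum is carried by a few terms of order $\log n$ and stays random. In the condensation phase a fraction $\omega$ of the terms has order $\log n$.

The difficulty is to show that the factors really multiply, in a graph full of cycles and with degrees up to $n^{1-o(1)}$. As in Berestycki et al.~\cite{BLPS} we first bound the density of the walk and then finish with an $L^2$ estimate. A bound $n^{o(1)}$ on the density would suffice for cutoff at order $\log n$, but not at the critical point. We obtain a polylogarithmic bound by resampling single edges, see Lemma~\ref{lem:detour}. The use of hitting probabilities to measure entropy is familiar from the Green metric on groups~\cite{BHM}, and the formula for $\ent$ is of the type found for Galton--Watson trees by Lyons, Pemantle and Peres~\cite{LPP}.

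Section~3 constructs the network with conditionally independent edges and estimates its growth. Section~4 proves expansion, and Section~5 proves Theorem~\ref{th:cond}. Section~6 identifies the local limit. Section~7 reduces mixing to an additive functional of the walk, which is analysed in Section~8 to give Theorems~\ref{th:cutoff} and~\ref{th:crit}. Open problems are collected in Section~9.

We refer to the assumptions of Theorems~\ref{th:cutoff}, \ref{th:crit}(a), \ref{th:crit}(b) and~\ref{th:cond} as cases I, II, III and IV. Throughout,
\[b=\log n,\qquad K=\lceil b^2\rceil,\qquad R=\lceil(\log b)^2\rceil,\qquad n'=\lfloor n/2\rfloor.\]

\section{Estimates for the growth of the network}

\subsection{A construction with independent edges}

We embed the network in continuous time, as in~\cite{DMM,MMS}. For each $v$ take independently $F_v\sim\mu$, $\xi_v\sim\text{Gamma}(m,1)$ and a unit rate Poisson process $\Pi_v$. By Kendall's representation~\cite{Ke}, given $F_v$ the process
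\[Y_v(s)=m+\Pi_v\big(\xi_v(e^{F_vs}-1)\big),\qquad s\geq0,\]
is a Yule process of rate $F_v$ started from $m$. Start $Y_1$ at time $\tau_1=0$. Whenever a started process $Y_v$ jumps, create the next edge and give it head $v$. At the time $\tau_w$ of the $m(w-1)$th jump, start $Y_w$. This produces the graphs $G_n$. There is no explosion, as the jump rate grows at most linearly in the number of jumps.

An edge $e$ has a deterministic tail $w_e$, a head $v_e$ and a creation time $\sigma_e\in(\tau_{w_e-1},\tau_{w_e}]$. Let $M(t)$ be the number of vertices started by time $t$, and put
\[W_v(t)=\xi_vF_ve^{F_v(t-\tau_v)},\qquad S(t)=\sum_{v\leq M(t)}W_v(t).\]
The \emph{environment} consists of all the $F_v$, $\xi_v$ and $\sigma_e$. The next lemma replaces the P\'olya urn representation that Berger et al.~\cite{BBCS} found for the model without fitness.

\begin{lem}\label{lem:indep}
Given the environment, the heads $v_e$ are independent, and $v_e$ has the law
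\[p_e(v)=W_v(\sigma_e)/S(\sigma_e-),\qquad v<w_e.\]
\end{lem}

\begin{proof}
Given all $(F_v,\xi_v)$, the joint density of the times and heads of the first $j$ edges is the product of the $W_{v_e}(\sigma_e)$, times $\exp(-\int_0^\sigma S)$, where $\sigma$ is the last of these times. The functions $W_v$ and $S$ do not depend on the heads. Hence the density factorises over the heads, for every $j$.
\end{proof}

From now on we fix an environment from a set of full measure. The symbols $\P$, $\E$, $o_P$, $O_P$ and the words `with high probability' refer to the conditional law. Constants $c,C>0$ may depend on the environment and change from line to line. The theorems follow from their conditional versions by dominated convergence. Define
\[
q(r)=\int fe^{-(\theta-f)r}\mu(df),\qquad \bar q(x)=\int_x^\infty q(r)\,dr,\qquad \Sigma_n(r)=\sum_{v\leq n}\xi_vF_ve^{F_vr},
\]
and note that $\bar q(0)=1-\omega$.

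\begin{lem}\label{lem:basic}
For every $\mu$, and uniformly in $t,r\geq0$ and $n\geq2$,
\begin{itemize}
\item[(a)] $\int_0^t\Sigma_{M(s)}(t-s)\,ds=\int_0^tS=mM(t)+O(M(t)^{2/3})$;
\item[(b)] $\Sigma_j(r)=mje^{\theta r}q(r)+O(j^{2/3}e^r)$ for all $j\geq1$;
\item[(c)] $cM(t)\leq S(t)\leq CM(t)$ and $\tau_n-\tau_{n'}\leq C$.
\end{itemize}
Moreover, $\frac1t\log M(t)\to\theta$.
\end{lem}

\begin{proof}
Both integrals in (a) equal $\sum_{v\leq M(t)}\xi_v(e^{F_v(t-\tau_v)}-1)$. The number of jumps up to time $t$ is a unit rate Poisson process evaluated at $\int_0^tS$, and it differs from $mM(t)$ by at most $m$. This gives (a).

Bernstein's inequality on a grid of $j$ quantiles and the Borel--Cantelli lemma give
\[\sup_x\Big|\sum_{v\leq j}\xi_v\1\{F_v>x\}-mj\,\mu(x,1]\Big|=O(j^{2/3}).\]
As $f\mapsto fe^{fr}$ increases from $0$ to $e^r$, we get (b). For (c) note that
$\sum_{v\leq M(t)}\xi_vF_v\leq S(t)\leq\int_0^tS+\sum_{v\leq M(t)}\xi_v$ and use the law of large numbers. It follows that $cn'(\tau_n-\tau_{n'})\leq\int_0^{\tau_n}S\leq Cn$.

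Finally, $J(\varrho)=\int_0^\infty e^{(\theta-\varrho)r}q(r)\,dr$ is less than one for $\varrho>\theta$ and greater than one, possibly infinite, for $\varrho<\theta$. For $\varrho>\theta$, (a) and (b) show that $A(t)=\sup_{s\leq t}e^{-\varrho s}M(s)$ satisfies $A(t)\leq J(\varrho)A(t)+CA(t)^{2/3}$, so $A$ is bounded. For $\varrho<\theta$ choose $r_0$ with $\int_0^{r_0}e^{(\theta-\varrho)r}q(r)\,dr>1$. By (a) and (b),
\[M(t)\geq(1-o(1))\int_0^{r_0}e^{\theta r}q(r)M(t-r)\,dr.\]
So for large $t$ the value $e^{-\varrho t}M(t)$ exceeds $\inf_{s\leq t}e^{-\varrho s}M(s)$ by a fixed factor greater than one. This infimum therefore stays positive.
\end{proof}

We call $a_v=\tau_n-\tau_v$ the \emph{age} of $v$ in $G_n$. Exponential martingale bounds and the Borel--Cantelli lemma show that almost surely, for large $n$, we have $\xi_v\leq Cb$ and $|\Pi_v(x)-x|\leq x/2+Cb$ for all $v\leq n$ and $x\geq0$. Hence, with high probability,
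\begin{equation}\label{eq:deg}
\tfrac12\xi_ve^{F_va_v}-Cb\leq d_v\leq2\xi_ve^{F_va_v}+Cb\quad\text{and}\quad \log d_v\leq a_v+C\log b,\qquad\text{for all }v\leq n.
\end{equation}

\subsection{A renewal equation}

Renewal equations were used to study condensation in a deterministic model by Dereich and M\"orters~\cite{DM}. We derive a pathwise one for $u(t)=e^{-\theta t}M(t)$. Let $U=\sum_{j\geq1}q^{*j}$.

The function $U$ is nonincreasing. To see this let $\phi(f)=\sqrt f$, and let $\mathcal A\psi=f\psi+\langle\phi,\psi\rangle\phi$, a bounded self-adjoint operator on $L^2(\mu)$. The perturbation series gives $e^{\theta r}U(r)=\langle\phi,e^{r\mathcal A}\phi\rangle$, so $U$ is a positive mixture of exponentials. None of them grows, because the Laplace transform of $U$ is finite at all positive arguments.

Let $\eta=3/2$ in case I, and let $\eta\in(1,\alpha)$ be arbitrary in the other cases. Then $\int(\theta-f)^{-\eta'}\mu(df)<\infty$ for some $\eta'>\eta$. Put $\Delta_j(r)=\frac1me^{-\theta r}\Sigma_j(r)-jq(r)$. Lemma~\ref{lem:basic}(b) gives $|\Delta_j(r)|\leq Cj^{2/3}$. The inequality $e^{-xr}\leq C(x(1+r))^{-\eta'}$ for $0<x\leq2$ and the law of large numbers give $|\Delta_j(r)|\leq Cj(1+r)^{-\eta'}$. Taking a geometric mean of these bounds and using the growth rate of $M$, we get
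\begin{equation}\label{eq:Delta}
e^{-\theta s}|\Delta_{M(s)}(r)|\leq Ce^{-cs}(1+r)^{-\eta}\qquad\text{for all }r,s\geq0.
\end{equation}

\begin{lem}\label{lem:renewal}
In cases I--IV, for all $t_0\geq0$ we have $u(t_0+\cdot)=(\gamma+\rho)+(\gamma+\rho)*U$, where
\[
\gamma(r)=\frac{e^{-\theta(t_0+r)}}m\sum_{\tau_v\leq t_0}\xi_v\big(e^{F_v(t_0-\tau_v)}-1\big)e^{F_vr}
\quad\text{and}\quad|\rho(r)|\leq Ce^{-ct_0}(1+r)^{-\eta}.
\]
The constants do not depend on $t_0$, and $\gamma(0)\sim u(t_0)$ as $t_0\to\infty$.
\end{lem}

\begin{proof}
Multiply Lemma~\ref{lem:basic}(a) at $t=t_0+r$ by $e^{-\theta t}/m$. The integral over $[0,t_0]$ gives $\gamma(r)$. The integral over $[t_0,t]$ gives $\int_{t_0}^tq(t-s)u(s)\,ds+\int_{t_0}^te^{-\theta s}\Delta_{M(s)}(t-s)\,ds$. Let $\rho(r)$ be the last integral plus the error term, which is $O(e^{-ct})$. The bound on $\rho$ follows from~\eqref{eq:Delta}, and it remains to solve the renewal equation. The last claim is Lemma~\ref{lem:basic}(a) at $t_0$.
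\end{proof}

We use Karamata's theorems, Potter's bounds and the monotone density theorem as stated in~\cite[Sections 1.5--1.7]{BGT}. If $\theta=1$ and \eqref{RV} holds, they give
\begin{equation}\label{eq:q}
q(r)\sim\Gamma(\alpha+1)r^{-\alpha}\ell(1/r),\qquad\bar q(r)\sim\frac{rq(r)}{\alpha-1}.
\end{equation}

\begin{prop}\label{prop:growth}
In cases I--III the ratio $u(t)/U(t)$ converges to a limit in $(0,\infty)$. In case I so does $U(t)$, while in cases II and III it is regularly varying with index $\alpha-2$. Consequently $M(t+x)/M(t)\to e^{\theta x}$ for every $x$, we have $S(t)\sim m\theta M(t)$, and
\begin{equation}\label{eq:count}
ce^{-2y}\leq M(t-y)/M(t)\leq Ce^{-y/2}\qquad\text{for }0\leq y\leq t.
\end{equation}
\end{prop}

\begin{proof}
In case I the probability density $q$ has finite mean. The elementary renewal theorem and monotonicity show that $U$ has a positive limit. In cases II and III the Laplace transform $\hat U=\hat q/(1-\hat q)$ is regularly varying at zero with index $1-\alpha$, by~\eqref{eq:q}. So $\int_0^tU$ has index $\alpha-1>0$, and the monotone function $U$ has index $\alpha-2$.

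In all three cases $U$ is regularly varying with index in $(-1,0]$, and hence $\int_0^tU\leq CtU(t)$. If $|\psi(r)|\leq C(1+r)^{-\eta}$, splitting the convolution at $r/2$ now shows that $(\psi+\psi*U)(r)/U(r)\to\int_0^\infty\psi$. For fixed $t_0$ the function $\gamma$ decays exponentially, so Lemma~\ref{lem:renewal} gives
\[\lim_{t\to\infty}\frac{u(t)}{U(t)}=\int_0^\infty\gamma+O(e^{-ct_0}).\]
We have $\int_0^\infty\gamma\geq\gamma(0)/\theta=e^{o(t_0)}$. Choosing $t_0$ large we see that the limit is positive.

The convergence of $M(t+x)/M(t)$ follows. So does~\eqref{eq:count}, because $1\leq U(t-y)/U(t)\leq C(1+y)$. Finally $\int_t^{t+x}S=mM(t)(e^{\theta x}-1+o(1))$ for every real $x$, and $S$ is nondecreasing. Letting $x\to0$ from both sides gives $S\sim m\theta M$.
\end{proof}

\subsection{The age of the head of an edge}

Let $T(t,x)=S(t)^{-1}\sum_{\tau_v\leq t-x}W_v(t)$. An edge created at time $t$ chooses a head started before time $t-x$ with probability $T(t,x)S(t)/S(t-)$, and the last factor tends to one in cases I--III.

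\begin{lem}\label{lem:age}
In case I, $\sup_tT(t,x)$ is bounded by an integrable nonincreasing function of $x$. In cases II and III,
\[T(t,x)=\bar q(x)\big((1-x/t)^{\alpha-1}+o(1)\big)\qquad\text{as $x\to\infty$, uniformly in }t\geq x.\]
\end{lem}

\begin{proof}
Let $q_1(r)=\int f^2e^{-(\theta-f)r}\mu(df)$. Then $q_1\leq q$, and $q_1(r)\sim q(r)$ as $r\to\infty$. We have
\[\sum_{\tau_v\leq t-x}W_v(t)=\Sigma_{M(t-x)}(x)+\int_0^{t-x}\Sigma'_{M(s)}(t-s)\,ds.\]
The proof of~\eqref{eq:Delta} applies equally to the derivative $\Sigma'_j$, with $q_1$ in place of $q$. Hence
\[
\frac{e^{-\theta t}}m\sum_{\tau_v\leq t-x}W_v(t)=u(t-x)q(x)+\int_x^tu(t-r)q_1(r)\,dr+O\big((1+t)^{-\eta}\big).
\]
In case I the function $u$ is bounded away from zero and infinity. So $T(t,x)\leq C(q(x)+\bar q(x)+(1+x)^{-\eta})$, which is integrable.

In cases II and III we divide by $e^{-t}S(t)/m\sim u(t)$. The last term contributes $o(\bar q(t))$, since $u(t)\bar q(t)=t^{-1+o(1)}$. The first term contributes $O(q(x))$ if $x\leq t/2$, and $O(q(t)/u(t))$ otherwise. Both are $o(\bar q(x))$, as $tu(t)\to\infty$. For the middle term we may assume that $x/t\to y\in[0,1]$. If $y>0$, regular variation shows that it contributes
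\[
\bar q(t)\Big((\alpha-1)\int_y^1z^{-\alpha}(1-z)^{\alpha-2}\,dz+o(1)\Big)=\bar q(t)\Big(\Big(\frac{1-y}y\Big)^{\alpha-1}+o(1)\Big),
\]
as claimed. If $y=0$, the range $r\leq\delta t$ contributes $(1+O(\delta)+o(1))\bar q(x)$ and the rest $O(\bar q(\delta t))=o(\bar q(x))$.
\end{proof}

Let $\Lambda_v=\sum_ep_e(v)$, summed over the edges of $G_n$, be the expected indegree of $v$.

\begin{lem}\label{lem:zeta}
In cases I--III let $(X_t)$ be the stationary walk and $\zeta_t=\log(2d_{X_t})$. Then $\P(\zeta_0>x)\leq\varphi(x)$ for all $n$ and $x$, where $\varphi$ is integrable and nonincreasing in case I, and $\varphi=C\bar q$ in cases II and III. With high probability, in $O(t_n)$ steps the walk visits no vertex with $\pi(v)>e^{-R}$.
\end{lem}

\begin{proof}
The vertex $X_0$ is the tail or the head of a uniform edge. By~\eqref{eq:count},
\[\P(a_{X_0}>x)\leq Ce^{-x/4}+C\sup_tT(t,x/3).\]
Again by~\eqref{eq:count}, $\Lambda_v\leq C\xi_ve^{a_v}n/v\leq C\xi_ve^{3a_v}$. As $\E d_v^2\leq(m+1+\Lambda_v)^2$, we get
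\[\P(d_{X_0}>e^x,\ a_{X_0}\leq x/12)\leq\frac{e^{-x}}N\sum_{a_v\leq x/12}\E d_v^2\leq Ce^{-x/2}.\]
Lemma~\ref{lem:age} now gives the first claim. In cases I and II the second claim follows from $t_n\varphi(b/2)\to0$. In case III we have $t_n\sim4/(\kappa\bar q(b))$. By~\eqref{eq:deg} a vertex with $\pi(v)>e^{-R}$ has age at least $b-2R$. As $\tau_n\sim b$, Lemma~\ref{lem:age} and~\eqref{eq:count} give $\P(a_{X_0}\geq b-2R)=o(\bar q(b))$.
\end{proof}

\section{Expansion}

For constant fitness the following result is due to~\cite{MPS}. Our proof is different, and allows for fitnesses close to zero as well as for a condensate.

\begin{prop}\label{prop:gap}
For every $\mu$ there is $\lambda<1$, depending on the environment, such that with high probability all eigenvalues of $P$ other than the simple eigenvalue one lie in $[0,\lambda]$.
\end{prop}

\begin{proof}
Let $\cut(B)$ be the number of edges between a vertex set $B$ and its complement. We show that, with high probability, $\cut(B)\geq c|B|$ whenever $|B|\leq n/2$. Since $\sum_{v\in B}d_v\leq2m|B|+\cut(B)$, the conductance of $G_n$ is then bounded below, and Cheeger's inequality~\cite[Chapter~13]{LP} completes the proof.

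\emph{Small sets.} By Lemma~\ref{lem:basic}(c), $p_e(v)$ is within constant factors of $W_v(\sigma_e)/w_e$. Hence $\Lambda_v\geq c\,\xi_vF_v\log\frac n{2v}$. Also $\Lambda_v\geq cW_v(\tau_{n'})\geq cW_v(\tau_n)$ for $v\leq n'$, while $W_v(\tau_n)\leq C\xi_v$ for $v>n'$. So $p_e(v)\leq C(\Lambda_v/w_e+\xi_v/n)$. Write $\Lambda(B)=\sum_{v\in B}\Lambda_v$. By the Cauchy--Schwarz inequality, if $|B|=s$ and $w_e\geq z\geq s$, then
\begin{equation}\label{eq:peB}
p_e(B)\leq C\big(1+\Lambda(B)/s\big)\sqrt{s/z}.
\end{equation}

Call $B$ \emph{bad} if it is connected in $G_n$ and $\cut(B)\leq s/8$, where $s=|B|\geq16$. Let $z$ be the $\lceil s/4\rceil$th smallest element of $B$. Fix a possible spanning tree $\mathsf T$ of $B$, that is, $s-1$ edges with prescribed heads. At least $3s/2$ edges have a tail in $B\cap[z,n]$. If $B$ is bad, then at least $s/4$ of them are outside $\mathsf T$ and have their head in $B$, and at most $s/8$ edges with tail outside $B$ have their head in $B$. By the exponential Markov inequality the latter event has probability at most $2^{s/8}\exp(-\frac12(\Lambda(B)-ms))$. Independence of the edges gives
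\[
\P(\mathsf T\subset G_n,\ B\text{ bad})\leq\P(\mathsf T\subset G_n)\,C^s\,p^{s/4}e^{-\Lambda(B)/2},\qquad p=\max_{w_e\geq z}p_e(B).
\]
We claim that, summing over all such trees with $s$ vertices that contain $z$,
\begin{equation}\label{eq:trees}
\sum_{\mathsf T}\P(\mathsf T\subset G_n)\,e^{-\Lambda(B)/4}\leq C^s.
\end{equation}
Indeed, consider a branching process started at $z$ in which a particle at $v$ has, for each $e$ and $v'$, a Poisson number of children at $v'$ labelled $e$, with mean $\frac14\P(e\text{ joins }v\text{ and }v')$. It produces exactly $\mathsf T$ with probability at least $4^{-s}\,\P(\mathsf T\subset G_n)\,e^{-(ms+\Lambda(B))/4}$, and these probabilities add up to at most one.

Let $A\geq1$ be a constant. If $z\geq As$, then~\eqref{eq:peB} gives $p^{s/4}\leq C^se^{\Lambda(B)/4}(s/z)^{s/8}$. For $z<As$ choose $f_0>0$ such that $\xi_vF_v<f_0$ has probability at most $1/(16A)$. If $s\geq s_0(A)$, at most $s/8$ vertices below $As$ have this property, and so $\Lambda(B)\geq c_As\log\frac n{2As}$. By~\eqref{eq:trees} there is a bad set of size $s$ with probability at most
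\[
C^s\Big(\sum_{z\geq As}(s/z)^{s/8}+As\Big(\frac{2As}n\Big)^{c_As/4}\Big),
\]
where $C$ does not depend on $A$. Choose first $A$ large and then $\delta>0$ small, so that this is at most $2^{-s}$ for $s_0\leq s\leq\delta n$. For fixed $s$ and $z$ the probability is also at most $C^se^{-\Lambda_z/4}$, which tends to zero. By dominated convergence, with high probability there is no bad set with size in $[s_0,\delta n]$. Smaller connected sets have $\cut\geq1$, and $\cut$ is additive over connected components. This settles all sets with $|B|\leq\delta n$.

\emph{Large sets.} Let $0<y\leq\frac12$. Let $p_w$ and $p_w'$ be the probabilities that the first and the second edge of $w$ have their head in $B$. They depend only on $B\cap[1,w-1]$. In $\E y^{\cut(B)}$ the vertex $w$ contributes a factor at most $(p_w+y(1-p_w))(p_w'+y(1-p_w'))$ if $w\in B$, and the same with $B$ replaced by its complement if $w\notin B$. We have
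\[(p+y(1-p))^2+(1-p+yp)^2=1+y^2-2(1-y)^2p(1-p).\]
So the two alternatives add up to at most $\exp(y^2-\frac14p_w(1-p_w))$. Summing in turn over the membership of $n,n-1,\ldots,1$ gives
\[
\sum_B\E\big[y^{\cut(B)}\big]\exp\Big(\frac14\sum_wp_w(1-p_w)\Big)\leq2e^{y^2n}.
\]
Let $\delta n\leq|B|\leq n/2$ and $w>(1-\delta/2)n+1$. Both $B$ and its complement have at least $\delta n/2$ elements below $w$. For suitable $f_0>0$ at least $\delta n/4$ of each have $\xi_vF_v\geq f_0$. So $p_w(1-p_w)\geq c$, and the exponential factor above is at least $e^{c_\delta n}$. Take $y^2\leq c_\delta/2$. Then some such $B$ has $\cut(B)\leq\eps n$ with probability at most $2y^{-\eps n}e^{-c_\delta n/2}$, which tends to zero for small $\eps$.
\end{proof}

From here on we work on the event of Proposition~\ref{prop:gap}. On it, for all vertices $x,y$ and every measure $\sigma$ with total mass $|\sigma|$,
\begin{equation}\label{eq:L2}
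|P^l(x,y)-\pi(y)|\leq\lambda^l\sqrt{d_y/d_x},\qquad\big\|\sigma P^l-|\sigma|\pi\big\|_{\rm TV}\leq\lambda^l\|\sigma/\pi\|_{L^2(\pi)}.
\end{equation}

\section{Proof of bounded mixing in the condensation phase}

In this section we are in case IV. Define the set of \emph{hubs}
\[H=\{v\leq n'\colon F_v\geq\tfrac12,\ W_v(\tau_{n'})\geq n^{2/3}\}.\]

\begin{lem}\label{lem:hubs}
For large $n$ we have $\sum_{v\in H}W_v(\tau_{n'})\geq cn$.
\end{lem}

\begin{proof}
Let $1<\eta<\alpha$. Since $\int q<1$ and $\int r^{\eta-1}q(r)\,dr<\infty$, we have $\int r^{\eta-1}U(r)\,dr<\infty$. By monotonicity $U(r)\leq C(1+r)^{-\eta}$. Lemma~\ref{lem:renewal} with $t_0=0$ gives $u(t)\leq C(1+t)^{-\eta}$. As $\eta$ is arbitrary, $u(t)\leq t^{-\alpha+o(1)}$.

Now apply Lemma~\ref{lem:renewal} with $t_0=t/10$ and $r=t-t_0$. Let $\delta>0$. By the Borel--Cantelli lemma, for all large $t$ some vertex $v\leq t^{\alpha+\delta}$ has $F_v\geq1-1/t$ and $\xi_v\geq1$. It satisfies $\tau_v\leq(\alpha+2\delta)\log t$ and contributes at least $ce^{-\tau_v}$ to $\gamma(r)$. Hence $\gamma(r)\geq t^{-\alpha-o(1)}$, and $\gamma(0)/\gamma(r)=t^{o(1)}$. As a sum of exponentials $\gamma$ is log-convex. So for every $\eps>0$, large $t$ and $0\leq x\leq r$,
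\[
1\leq\frac{\gamma(r-x)}{\gamma(r)}\leq\Big(\frac{\gamma(0)}{\gamma(r)}\Big)^{x/r}\leq r^{\eps x/r}\leq C(1+x)^\eps.
\]
Dominated convergence gives $(\gamma*U)(r)/\gamma(r)\to\int_0^\infty U=(1-\omega)/\omega$. The terms containing $\rho$ are exponentially small, so $\gamma(r)\sim\omega u(t)$. In particular
\[\sum_{\tau_v\leq t/10}\xi_ve^{F_v(t-\tau_v)}\geq(m\omega-o(1))M(t).\]
Take $t=\tau_{n'}\sim\log n$. The sum has at most $n^{0.11}$ terms, and each term with $v\notin H$ is at most $2n^{2/3}$. These terms contribute $o(n)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cond}]
By~\eqref{eq:deg} and Lemma~\ref{lem:basic}(c), with high probability $d_v$ is within constant factors of $W_v(\tau_{n'})$ for all hubs $v$. In particular $\pi(H)\geq c$.

For each $w\in(n',n]$, independently, the first two edges of $w$ both have their head in $H$ with probability at least $c$. Condition on the set of edges with head in $H$ and on the heads of all other edges. This determines the degrees outside $H$. As the degrees add up to $N$, with high probability there are $cn$ vertices $w>n'$ with $d_w\leq C$ whose first two edges lead to $H$. For each of them, independently, the pair of heads equals a given $(v,v')\in H^2$ with probability at least $cW_v(\tau_{n'})W_{v'}(\tau_{n'})/n^2\geq cn^{-2/3}$. By Chernoff's inequality and a union bound, all pairs of hubs have at least $cd_vd_{v'}/n$ common neighbours of degree at most $C$. Hence there is $c_0>0$ such that
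\[Q(x,y)=P^2(x,y)-c_0\1_H(x)\1_H(y)\pi(y)\]
has nonnegative entries.

The operator $Q$ is self-adjoint on $L^2(\pi)$. Write a unit vector as $f=\bar f+f_0$ with $\bar f$ constant and $f_0$ centred. Then
\[\langle f,Qf\rangle\leq1-(1-\lambda^2)\|f_0\|^2-c_0\big(\pi(H)\bar f+\langle\1_H,f_0\rangle\big)^2\leq1-c,\]
as one sees by distinguishing whether or not $\|f_0\|\geq\pi(H)/4$. Since its entries are nonnegative, $\|Q\|\leq1-c$. The measure $P^{2j}(x,\cdot)-Q^j(x,\cdot)$ is a nonnegative combination, of total mass at most one, of the measures $\pi(\cdot\,|H)P^{2i}$ with $i<j$. So~\eqref{eq:L2} gives
$D_n(x,4j)\leq Q^j\1(x)+\pi(H)^{-1/2}\lambda^{2j}$.
As $1/n\leq2\pi(x)$, with high probability we have, for all $j$,
\[\frac1n\sum_xD_n(x,4j)\leq2(1-c)^j+C\lambda^{2j}.\qedhere\]
\end{proof}

\section{Local convergence}

In the remaining proofs we are in one of the cases I--III. The tree $\cT$ is a version with fitness of the P\'olya point tree of~\cite{BBCS}.

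\begin{lem}\label{lem:local}
Let $e,e'$ be independent uniform edges of $G_n$ and fix $r$. With high probability the balls of radius $r$ around $w_e$ and $w_{e'}$ are disjoint trees. With the marks $(a_v,F_v,\xi_v)$ they converge in law to the balls around the roots of two independent copies of $\cT$, where $e$ and $e'$ correspond to the edges from the roots to their first older children.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:growth} and the law of large numbers, the empirical law of $(a_v,F_v,\xi_v)$, $v\leq n$, converges weakly to the law of the marks of the root, and the $\xi_v$ are uniformly integrable under it. Let an edge $e$ have a tail of age $a$, and let $v<w_e$. Uniformly for bounded $a$ and $a_v$,
\[p_e(v)=(1+o(1))\,\frac{\xi_vF_ve^{F_v(a_v-a)}}{m\theta ne^{-\theta a}}.\]
Summing over $v$, the law of the marks of $v_e$ converges vaguely to that of an older child of a vertex of age $a$. The limit has mass $\bar q(0)=1$, so the convergence is weak. Next fix $v$ with marks in a compact set. The events $\{v_e=v\}$ are independent with uniformly small probabilities. Summing over $e$, the marks of the corresponding tails converge to the Poisson process of younger children. Both limits depend continuously on the marks of the parent.

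Now explore the two balls vertex by vertex, revealing the heads of the edges that leave the current vertex and the set of edges that point to it. Given the previous steps, the unrevealed edges are independent, and are only conditioned to avoid finitely many heads of total probability $o(1)$. So the two limits above apply at each step, and a vertex already found is met again with probability $o(1)$. The balls in $\cT$ are finite, and the lemma follows by induction on the number of steps.
\end{proof}

By Chebyshev's inequality, the average over all edges of a bounded function of the unmarked ball of radius $r$ therefore converges in probability to its expectation in $\cT$.

\section{Negligibility of detours}

Let $(X_t)_{t\in\mathbb Z}$ be the stationary walk. \emph{Step $t$} is its move from time $t$ to time $t+1$. We write $\bP$ and $\bE$ for its law given $G_n$, and $\bP_x$ if moreover $X_0=x$. Put
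\[g(x,y)=\sum_{l=0}^KP^l(x,y),\qquad\hit(x,y)=\bP_x(X_l=y\text{ for some }0\leq l\leq K).\]
Let $P_e$ and $g_e$ be the analogues of $P$ and $g$ for the graph $G_n-e$. They do not depend on the head of $e$. The walk on $G_n$ killed on crossing $e$ has transition probabilities no larger than those of $P_e$.

We say that the walk \emph{passes} $e$ during $[s,s']$ if it crosses $e$ in this time interval and its first and last crossings have the same direction. The next lemma is the key estimate. It says that once such an edge is removed, the two ends of the walk are hardly better connected than two independent vertices.

\begin{lem}\label{lem:detour}
With high probability, for all $0\leq s<s'\leq K$ and every edge $e$ passed during $[s,s']$,
\[g_e(X_s,X_{s'})\leq b^{14}\pi(X_{s'}).\]
\end{lem}

\begin{proof}
Fix $e$. Let $d'_v\geq d_v/2$ be the degrees in $G_n-e$ and put $\hat g_e(x,y)=g_e(x,y)/d'_y$. This kernel is symmetric and $\sum_yd'_y\hat g_e(x,y)=K+1$. Let $\mathcal E_e$ be the event that $p_e(v)\leq Cb\,d'_v/w_e$ for all $v$. It depends only on $G_n-e$. By~\eqref{eq:deg} and Lemma~\ref{lem:basic}(c), with high probability all the events $\mathcal E_e$ hold.

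Fix $s\leq t\leq t'<s'$ and an orientation $(z,z')$ of $e$, either tail to head or head to tail. Let $A$ be the event that steps $t$ and $t'$ are the first and last crossings of $e$ during $[s,s']$, both from $z$ to $z'$. Bound the probability of the part after step $t$ and up to step $t'$ by one, and reverse the part before step $t$. This gives
\[
\bP(A,\ X_s=x,\ X_{s'}=y)\leq\frac1{2N}\,P_e^{t-s}(z,x)\,P_e^{s'-t'-1}(z',y).
\]
Condition on $G_n-e$ and average over $v_e$, which is one of $z,z'$. On $\mathcal E_e$, invariance of $d'$ under $P_e$ gives
\[\sum_vp_e(v)P_e^l(v,\cdot)\leq\frac{Cb}{w_e}\,d'\qquad\text{for every }l.\]
So one of the two factors on the right is replaced by $Cb\,d'/w_e$, and the other is a probability vector. Therefore
\[\E\big[\1_{\mathcal E_e\cap A}\,\hat g_e(X_s,X_{s'})\big]\leq\frac{CbK}{Nw_e}.\]
The sum over $e$, both orientations and all $s,t,t',s'$ is at most $Cb^2K^5/n\leq Cb^{12}/n$. Markov's inequality completes the proof.
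\end{proof}

\begin{lem}\label{lem:tree}
If $k=O(t_n)$ then, with high probability, the edges crossed during $[0,k]$ form a tree.
\end{lem}

\begin{proof}
Otherwise some step $t<k$ crosses an edge $e$ for the first time and leads to a vertex visited before. Given step $t$, the past is a lazy walk started at $X_t$. So this has conditional probability at most $g_e(X_t,X_{t+1})$. By Lemma~\ref{lem:detour} on $[t,t+1]$ and Lemma~\ref{lem:zeta}, with high probability all these values are at most $b^{14}e^{-R}$. Finally $Kb^{14}e^{-R}\to0$.
\end{proof}

Let $X_0=y_0,y_1,\ldots,y_J=X_k$ be the loop erasure of the walk on $[0,k]$, and define its \emph{Green length}
\[L_k=\sum_{i=1}^J\log\frac1{\hit(y_{i-1},y_i)}.\]
The walk mixes when its Green length reaches $\log n$, in the following sense.

\begin{prop}\label{prop:principle}
Let $k=O(t_n)$ and $\eps>0$. Then
\begin{itemize}
\item[(a)] $\E D_n(X_0,k+R)\leq\P(L_k<b)+o(1)$;
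\item[(b)] $D_n(x,k)\geq\bP_x(L_k\leq(1-\eps)b)-o_P(1)$, uniformly in $x$.
\end{itemize}
\end{prop}

\begin{proof}
(a) On the event of Lemma~\ref{lem:tree}, the edge $e_i$ from $y_{i-1}$ to $y_i$ is passed between the first visit to $y_{i-1}$ and time $k$. A path either avoids $e_i$ or visits $y_i$. The strong Markov property and Lemma~\ref{lem:detour} give
\[
g(y_{i-1},X_k)\leq g_{e_i}(y_{i-1},X_k)+\hit(y_{i-1},y_i)\,g(y_i,X_k)\leq b^{14}\pi(X_k)+\hit(y_{i-1},y_i)\,g(y_i,X_k).
\]
Iterating, we find that with high probability
\[P^k(X_0,X_k)\leq g(X_0,X_k)\leq Kb^{14}\pi(X_k)+(K+1)e^{-L_k}.\]
If $L_k\geq b$ this is at most $b^{17}\pi(X_k)$. Split $P^k(x,\cdot)$ into the parts where its density with respect to $\pi$ is, or is not, at most $b^{17}$. Applying~\eqref{eq:L2} to the first part gives
\[D_n(x,k+R)\leq\bP_x\big(P^k(x,X_k)>b^{17}\pi(X_k)\big)+\lambda^Rb^{17},\]
and the last term tends to zero.

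(b) Let $B_x$ be the set of vertices that the walk from $x$ hits within $K^2$ steps with probability at least $n^{\eps-1}$. Then $|B_x|\leq(K^2+1)n^{1-\eps}$. By the strong Markov property, $L_k\leq(1-\eps)b$ implies $X_k\in B_{X_0}$. Moreover,
$\pi(B_x)\leq|B_x|n^{\eps/2}/N+\pi\{v\colon d_v>n^{\eps/2}\}$, which is $o_P(1)$ by Lemma~\ref{lem:zeta}.
\end{proof}

\section{Proof of cutoff and of the critical profile}

\subsection{The Green length as an additive functional}

Let $\chi_t$ be the indicator that step $t$ crosses an edge which is not crossed in steps $t-R,\ldots,t-1$ and is crossed an odd number of times in steps $t,\ldots,t+R$. Put
\[Z_t=\chi_t\log\frac1{\hit(X_t,X_{t+1})},\qquad\text{so that}\quad0\leq Z_t\leq\zeta_t.\]
By~\eqref{eq:L2}, for every starting point and every edge $e$,
\begin{equation}\label{eq:cross}
\bP_x(\text{step $l$ crosses }e)\leq N^{-1}+\lambda^l.
\end{equation}
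Hence, with high probability, no edge is crossed twice more than $R$ steps apart during $[-R,k+R]$, for $k=O(t_n)$. If the crossed edges form a tree, then the loop erasure consists of the edges crossed an odd number of times, oriented as at their first crossing. So $L_k$ and $\sum_{t<k}Z_t$ differ only through the first and last $R$ steps. Lemma~\ref{lem:zeta} gives $R\,\E\zeta_0=o(b)$, and therefore
\begin{equation}\label{eq:additive}
L_k=\sum_{t=0}^{k-1}Z_t+o_P(b)=\sum_{t=2R}^{k-1}Z_t+o_P(b).
\end{equation}

\begin{lem}\label{lem:meanI}
In case I we have $\bE Z_0\to\ent\in(0,\infty)$ in probability.
\end{lem}

\begin{proof}
Replace $R$ in $\chi_0$ and $K$ in $\hit$ by a constant $r$. By~\eqref{eq:cross} this changes $\chi_0$ with probability at most $C\lambda^r+o(1)$. By~\eqref{eq:L2} it changes $\hit(x,y)$ by at most $d_y(C\lambda^r+o(1))$, and both versions are at least $1/(2d_x)$ for neighbours $x,y$. By Lemma~\ref{lem:zeta} the degrees are tight and $\zeta_0$ is uniformly integrable. So by Lemma~\ref{lem:local} we may compute the limit on $\cT$ with $r=\infty$, and this limit is finite.

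Suppose that step $0$ crosses an edge of $\cT$ from $x$ to $y$, with conductances $c_x$ and $c_y$ on the two sides. The walk from $x$ ever crosses this edge with probability $h_x=1/(1+c_x)$, which is the limit of $\hit(x,y)$. The past avoids the edge with probability $1-h_x$. The future crosses it an even number of times with probability $(1-h_y)/(1-h_xh_y)$. The product of these two probabilities is $(1+1/c_x+1/c_y)^{-1}$. Step $0$ is a crossing with probability $\frac12$ and both directions are equally likely, so the limit is $\ent$. It is positive because $c^\pm\geq\frac12$.
\end{proof}

\subsection{Contribution of the old vertices}

In cases II and III call $v$ \emph{old} if $a_v\geq R$. We consider
\[
\begin{array}{lll}
f(v)=a_v\1\{a_v\geq R\},&\beta_n=2\ell_0\log b,&\text{in case II,}\\[1mm]
f(v)=\1\{a_v>xb\},&\beta_n=\bar q(b)\,\nu(x,1),&\text{in case III, for fixed }x\in(0,1).
\end{array}
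\]
By~\eqref{eq:count}, the edges whose tail is older than $(\log b)^{3/2}$ form a fraction smaller than every power of $1/b$, and we ignore them. For all other edges, Lemma~\ref{lem:age} and~\eqref{eq:q} give, uniformly,
\begin{equation}\label{eq:fmean}
\E f(v_e)\sim\beta_n.
\end{equation}
In case II this is the estimate $\int_R^b\frac{2\ell_0}x\big(1-\frac xb+o(1)\big)\,dx\sim2\ell_0\log b$.

\begin{lem}\label{lem:palm}
In cases II and III the following hold.
\begin{itemize}
\item[(a)] $\bE[f(X_0)\chi_0]=(\kappa/4+o_P(1))\beta_n$.
\item[(b)] Outside an event $E$ with $\bE[f(X_0)\chi_0\1_E]=o_P(\beta_n)$, we have $Z_0=(1+o(1))\chi_0a_{X_0}$ whenever $X_0$ is old.
\item[(c)] In case III, $\bE[f(X_0)\chi_0f(X_l)]=o_P(\beta_n)$ for every fixed $l\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\phi$ be a bounded function of the ball of radius $r$ in a rooted graph. We first show that
\begin{equation}\label{eq:palm}
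\frac2N\sum_ef(v_e)\,\phi(G_n-e,w_e)=\big(E\phi(\cT^-)+o_P(1)\big)\beta_n.
\end{equation}
The two factors of each term are independent. So the mean is as claimed, by~\eqref{eq:fmean} and Lemma~\ref{lem:local}. For the second moment the diagonal terms are negligible, as $f\leq2b$. For $e\neq e'$ consider the event that the balls around $w_e$ and $w_{e'}$ in $G_n-e-e'$ are disjoint and contain no old vertex. It is independent of $v_e$ and $v_{e'}$, and its probability, averaged over $e$ and $e'$, tends to one. On this event, if $f(v_e)f(v_{e'})>0$, deleting both edges gives the same balls as deleting only the respective one. So the second moment is $((E\phi(\cT^-))^2+o(1))\beta_n^2$, which proves~\eqref{eq:palm}.

Call a set of edges \emph{negligible} if $\frac2N\sum f(v_e)$, summed over this set, is $o_P(\beta_n)$. By the first moment argument above, the edges for which the ball of radius $r$ around $w_e$ in $G_n-e$ contains an old vertex are negligible. So are those with $d_{w_e}>b$. Next put $\eps_n=(\log b)^{-1/2}$. The old vertices with $\log d_v<(1-\eps_n)a_v$ have total degree at most
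\[e^{-\eps_nR}\sum_{v\leq n}e^{a_v}=e^{-\eps_nR}e^{\tau_n}\Big(u(\tau_n)+\int_0^{\tau_n}u\Big)\leq Cnb^2e^{-\eps_nR},\]
so the edges pointing to them are negligible too. We discard these three sets of edges. By~\eqref{eq:deg}, the remaining old heads satisfy $\log d_{v_e}\sim a_{v_e}$.

Step $0$ crosses a given edge $e$ from $v_e$ to $w_e$ with probability $1/(2N)$. Condition on this. By reversibility, the walk from $v_e$ crosses $e$ within $R$ steps with probability at most $2R/d_{v_e}=o(1)$. So, up to probability $o(1)$, the past avoids $e$, and the future does not cross $e$ again once it is back at $v_e$. Hence $\chi_0=1$ exactly when the walk from $w_e$ does not cross $e$ in $R$ steps, up to probability $o(1)$. By~\eqref{eq:cross} we may replace $R$ by $r$ at a cost of $C\lambda^r+o(1)$. The resulting probability is a function $\phi_r$ of a ball around $w_e$ in $G_n-e$, and $E\phi_r(\cT^-)\to\kappa$ as $r\to\infty$. Now (a) follows from~\eqref{eq:palm}.

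For (b), reversibility gives $\frac1{2d_{v_e}}\leq\hit(v_e,w_e)\leq g(v_e,w_e)\leq(K+1)d_{w_e}/d_{v_e}$. So $\log(1/\hit(v_e,w_e))\sim a_{v_e}$ on the remaining edges. For (c) take $r>l$. Then $X_l$ can be old only if the walk has crossed back to $v_e$, after which $\chi_0=1$ has probability $o(1)$.
\end{proof}

\subsection{The limit law of the Green length}

\begin{prop}\label{prop:limit}
Let $s>0$ and $k=\lfloor st_n\rfloor$. In cases I and II, $L_k/b\to s$ in probability. In case III the law of $L_k/b$ under $\bP$ converges weakly, in probability, to the law of $\cL_s$.
\end{prop}

\begin{proof}
\emph{Cases I and II.} We have $t_n\bE Z_0=(1+o_P(1))b$. In case I this is Lemma~\ref{lem:meanI}. In case II the old vertices contribute $(\kappa/4+o_P(1))\,2\ell_0\log b$ to $\bE Z_0$, by Lemma~\ref{lem:palm}(a),(b) and~\eqref{eq:deg}. On the other vertices $\zeta_0\leq2R$, and $\E[\zeta_0\wedge2R]=O(\log\log b)$ by Lemma~\ref{lem:zeta}.

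The variable $Z_t$ depends only on steps $t-R,\ldots,t+R$. For $0\leq l\leq2R+1$ we bound the covariance of $Z_0$ and $Z_l$ by $\bE[\zeta_0\zeta_l]\leq(\bE\zeta_0)^2+\lambda^l\bE\zeta_0^2$. For larger $l$ we bound it by $\lambda^{l-2R-1}\bE\zeta_0^2$. So under $\bP$ the variance of $\sum_{t<k}Z_t$ is at most
\[Ck\big(R(\bE\zeta_0)^2+\bE\zeta_0^2\big).\]
We have $\zeta_0\leq Cb$. By Lemma~\ref{lem:zeta}, $\E\zeta_0=O(1)$ and $\E\zeta_0^2=o(b)$ in case I, while $\E\zeta_0=O(\log b)$ and $\E\zeta_0^2=O(b)$ in case II. In both cases the variance is $o_P(b^2)$, and~\eqref{eq:additive} gives the claim.

\emph{Case III.} Here $k\sim4s/(\kappa\bar q(b))$. Fix $\eps\in(0,1)$. If $a_{X_t}\leq\eps b$ then $Z_t\leq\zeta_t\wedge2\eps b$ by~\eqref{eq:deg}. By Lemma~\ref{lem:zeta} and Karamata's theorem, $k\,\E[\zeta_0\wedge2\eps b]\leq C\eps^{2-\alpha}b$ for large $n$. So these steps can be neglected as $\eps\downarrow0$. By Lemma~\ref{lem:palm}(b) we may replace $Z_t/b$ on the other steps by
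\[Z^\eps_t=b^{-1}\chi_t\,a_{X_t}\1\{a_{X_t}>\eps b\}\leq1+o(1).\]
Lemma~\ref{lem:palm}(a) gives $k\bP(Z_0^\eps>x)\to s\nu(x,1)$ in probability, for $\eps\leq x<1$.

The set $O=\{v\colon a_v>\eps b\}$ has $\pi(O)=O_P(\bar q(b))$. Let $l_n=\lceil\bar q(b)^{-1/2}\rceil$. We use Lemma~\ref{lem:palm}(c) for $l<r$ and the bound $\bP(X_0,X_l\in O)\leq\pi(O)^2+\lambda^l\pi(O)$ for $l\geq r$, and then let $r\to\infty$. This gives
\begin{equation}\label{eq:anti}
\sum_{l=1}^{l_n}\bP(Z^\eps_0>0,\ Z^\eps_l>0)=o_P(\bar q(b)).
\end{equation}
Divide $[0,k)$ into blocks of length $l_n$ separated by gaps of length $4R$. With high probability $Z^\eps_t$ vanishes on the gaps and on the last incomplete block. Fix $y>0$. By the spectral gap, $\bE\exp(-y\sum_tZ^\eps_t)$ factorises over the blocks up to an error of at most $k\lambda^R=o(1)$. By~\eqref{eq:anti} each factor equals
\[1-l_n\bE\big[1-e^{-yZ^\eps_0}\big]+o_P\big(l_n\bar q(b)\big).\]
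The product therefore converges in probability to $\exp(-s\int_\eps^1(1-e^{-yx})\,\nu(dx))$. Letting $\eps\downarrow0$ and using~\eqref{eq:additive} completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{th:cutoff} and~\ref{th:crit}}

Since $1/n\leq2\pi(x)$, it suffices to prove the theorems with $X_0\sim\pi$ in place of $V_n$. The function $D_n(x,\cdot)$ is nonincreasing and $R=o(t_n)$. So Proposition~\ref{prop:principle}(a) gives, for $s'<s$,
\begin{equation}\label{eq:upper}
\E D_n(X_0,\lfloor st_n\rfloor)\leq\P\big(L_{\lfloor s't_n\rfloor}<b\big)+o(1).
\end{equation}
In cases I and II, Proposition~\ref{prop:limit} shows that the right hand side tends to zero if $s>s'>1$. If $s<1$, Proposition~\ref{prop:principle}(b) with $\eps<1-s$ shows that $\E D_n(X_0,\lfloor st_n\rfloor)\to1$. This proves Theorem~\ref{th:cutoff} and Theorem~\ref{th:crit}(a).

In case III let $k=\lfloor st_n\rfloor$. From~\eqref{eq:upper} and the continuity of $\Phi_\alpha$ we get
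\begin{equation}\label{eq:upperIII}
\limsup_{n\to\infty}\E D_n(X_0,k)\leq\Phi_\alpha(s).
\end{equation}
For the lower bound put $\psi(x)=\bP_x\big(\sum_{t=2R}^{k-1}Z_t\leq(1-2\eps)b\big)$. The event depends only on the walk from time $R$ on. So $\psi$ is the image under $P^R$ of a function with values in $[0,1]$, and its variance under $\pi$ is at most $\lambda^{2R}$. By~\eqref{eq:additive} and Proposition~\ref{prop:limit}, $\psi(X_0)$ converges in probability to $\operatorname{Prob}(\cL_s\leq1-2\eps)$. By~\eqref{eq:additive} and Proposition~\ref{prop:principle}(b), $D_n(X_0,k)\geq\psi(X_0)-o_P(1)$. Letting $\eps\downarrow0$ we obtain $D_n(X_0,k)\geq\Phi_\alpha(s)-o_P(1)$. Together with~\eqref{eq:upperIII} this gives convergence in probability, and Theorem~\ref{th:crit}(b) is proved.\hfill$\square$

\section{Open problems}

\subsubsection*{The worst starting point}
Our theorems concern typical starting points. Some vertices should be much further from the condensate than a typical one, and we expect the worst-case mixing time in the condensation phase to have order $\log\log n$. At the critical point we expect the scale $t_n$ to remain correct for the worst starting point.

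\subsubsection*{Other fitness distributions}
Theorem~\ref{th:cond} uses \eqref{RV} only to prove Lemma~\ref{lem:hubs}. For which $\mu$ with $I<1$ is the mixing time bounded? At the critical point with $\int(1-f)^{-2}\mu(df)=\infty$ we have not treated tails that are not regularly varying, nor $\alpha=2$ with a general slowly varying function.

\subsubsection*{The critical window}
Suppose that $\mu$ depends on $n$ and that $I$ tends to one from below. A condensate of mass $\omega$ should mix the walk in a time of order $1/\omega$, which competes with the critical mixing time when $\omega$ has order $1/t_n$. It would be interesting to find the family of profiles that appears in this window.

\begin{thebibliography}{99}

\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly. Random walks on the random graph. \emph{Ann. Probab.} 46 (2018), 456--490.

\bibitem{BBCS} N.~Berger, C.~Borgs, J.~Chayes and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42 (2014), 1--40.

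\bibitem{BB} G.~Bianconi and A.-L.~Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.} 86 (2001), 5632--5635.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BHM} S.~Blach\`ere, P.~Ha\"issinsky and P.~Mathieu. Asymptotic entropy and Green speed for random walks on countable groups. \emph{Ann. Probab.} 36 (2008), 1134--1152.

\bibitem{BCDR} C.~Borgs, J.~Chayes, C.~Daskalakis and S.~Roch. First to market is not everything: an analysis of preferential attachment with fitness. \emph{Proc. STOC 2007}, 135--144.

\bibitem{DMM} S.~Dereich, C.~Mailler and P.~M\"orters. Nonextensive condensation in reinforced branching processes. \emph{Ann. Appl. Probab.} 27 (2017), 2539--2568.

\bibitem{DM} S.~Dereich and P.~M\"orters. Emergence of condensation in Kingman's model of selection and mutation. \emph{Acta Appl. Math.} 127 (2013), 17--26.

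\bibitem{DO} S.~Dereich and M.~Ortgiese. Robust analysis of preferential attachment models with fitness. \emph{Combin. Probab. Comput.} 23 (2014), 386--411.

\bibitem{HSS} J.~Hermon, A.~Sly and P.~Sousi. Universality of cutoff for graphs with an added random matching. \emph{Ann. Probab.} 50 (2022), 203--240.

\bibitem{Ke} D.~G.~Kendall. Branching processes since 1873. \emph{J. London Math. Soc.} 41 (1966), 385--406.

\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{LS} E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} 153 (2010), 475--510.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} 15 (1995), 593--619.

\bibitem{MMS} C.~Mailler, P.~M\"orters and A.~Senkevich. Competing growth processes with random growth rates and random birth times. \emph{Stochastic Process. Appl.} 135 (2021), 183--226.

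\bibitem{MPS} M.~Mihail, C.~Papadimitriou and A.~Saberi. On certain connectivity properties of the internet topology. \emph{J. Comput. System Sci.} 72 (2006), 239--251.

\bibitem{SY} A.~Sly and S.~Yang. Cutoff for simple random walk on preferential attachment graphs. arXiv:2611.00717, 2026.

\end{thebibliography}

\end{document}
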